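\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\Fl{\overline{\mathbb F}_\ell}
\def\Ql{\overline{\mathbb Q}_\ell}
\def\O{\mathcal O}
\def\m{\mathfrak m}
\def\A{\mathcal A}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\GL{\operatorname{GL}}
\def\SO{\operatorname{SO}}
\def\U{\operatorname{U}}
\def\St{\operatorname{St}}
\def\Ad{\operatorname{Ad}}
\def\ind{\operatorname{ind}}
\def\im{\operatorname{im}}
\def\ov{\overline}

\title{The local Gan--Gross--Prasad conjecture modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}
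\subjclass[2020]{22E50; 11F70}

\begin{document}

\begin{abstract}
Let $W\subset V$ be a Bessel pair of quadratic or Hermitian spaces over a $p$-adic field with $q$ residue classes, and let $\ell\neq p$ be a prime modulo which $q$ has order greater than $\dim V+\dim W$. We prove the local Gan--Gross--Prasad conjecture for $\ell$-modular representations of $\SO(V)\times\SO(W)$ and $\U(V)\times\U(W)$. Each generic $\ell$-modular Vogan packet contains exactly one distinguished representation, it is the one predicted by the root numbers, and all higher Ext groups vanish. We deduce this from an integral theorem, valid for every banal $\ell$ under an explicit condition on the parameters: the Bessel homology of a lattice is free and concentrated in degree zero. Along the way we show that reduction modulo $\ell$ preserves irreducibility and is injective on these packets.
\end{abstract}

\maketitle

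\section{Introduction}

Let $F_0$ be a $p$-adic field, let $F$ be either $F_0$ or a quadratic extension of it, and let $q$ be the cardinality of the residue field of $F$. Let $W\subset V$ be quadratic spaces (if $F=F_0$) or Hermitian spaces (otherwise) such that $W^\perp$ is split of odd dimension. They determine a Bessel subgroup of $\SO(V)\times\SO(W)$, or of $\U(V)\times\U(W)$, together with a character $\xi$ of it. An irreducible representation is \emph{distinguished} if it carries a nonzero linear form which transforms by $\xi$ under this subgroup. For complex representations, the local conjecture of Gan, Gross and Prasad \cite{GGP} is now a theorem \cite{Wal2,MW,BP,GI2}: each generic Vogan packet contains exactly one distinguished representation, and local root numbers say which one.

Much less is known for representations over $\Fl$, with $\ell\neq p$, although they are the ones which govern congruences between automorphic periods. For the Galois pair $(\GL_n(F),\GL_n(F_0))$, Kurinczuk and Matringe \cite{KM2} showed that for cuspidal representations the link between distinction, local factors and lifting to characteristic zero survives under a condition which they call \emph{relatively banal}, and that it can break otherwise. For odd $p$, the distinguished cuspidal representations of that pair have since been classified \cite{Sec,KMS1,KMS2}. Beyond the cuspidal case, the classification results we know of concern groups of small rank \cite{CLL,LL} or the trivial character of $\GL_{n-1}\subset\GL_n$ \cite{SV}. The basic difficulty is that the coinvariants of a lattice can have torsion. A representation can therefore become distinguished after reduction modulo $\ell$.

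The aim of this article is to settle the Bessel case of the Gan--Gross--Prasad problem modulo $\ell$, in all ranks and for all generic parameters, outside an explicit finite set of primes which does not depend on the parameters.

\begin{theorem}[Theorem \ref{thm GGP}]\label{main1}
Suppose that $q^k\not\equiv1\pmod\ell$ for $1\leqslant k\leqslant\dim V+\dim W$, and let $(\ov\phi,\ov\phi{}')$ be a pair of generic $\ell$-modular parameters for $(V,W)$.
\begin{enumerate}[(i)]
\item The pair has a Vogan packet, which consists of irreducible $\Fl$-representations and is indexed by the characters of its component group.
\item Among the members of this packet on the relevant pure inner forms, exactly one is distinguished, and its Bessel functional is unique up to a scalar. It is indexed by the root number character of Gan, Gross and Prasad.
\item For all these members, the higher Ext groups against $\xi$ vanish.
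\end{enumerate}
\end{theorem}

Some condition on $\ell$ is necessary (Section \ref{sec comparison}). We deduce Theorem \ref{main1} from a statement over the ring of integers $\O$ of $\Ql$, whose hypothesis is finer. Call a pair of integral $\ell$-adic parameters \emph{regular} if reduction modulo $\ell$ creates no new coincidence, up to certain small shifts, between their supercuspidal constituents (Definition \ref{def regular}).

\begin{theorem}[Theorems \ref{thm packets} and \ref{thm integral}]\label{main2}
Suppose that $\ell$ is banal for the isometry group of $V$. Let $\pi$ and $\tau$ be irreducible $\Ql$-representations of the isometry groups of $V$ and $W$, whose parameters are generic and form a regular pair. Then $\pi$ and $\tau$ have irreducible reductions, and the Bessel homology of their lattices is a finite free $\O$-module concentrated in degree zero. In particular, $\pi\otimes\tau$ is distinguished if and only if its reduction is.
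\end{theorem}

The proof of the complex conjecture rests on harmonic analysis, which is not available modulo $\ell$. We use its conclusion, and prove that there is no torsion. The main case is that of a non-cuspidal discrete series $\pi$. We show that two opposite intertwining operators, in a one-parameter family of representations induced from a smaller discrete series, are integral and have composite a unit times $X-1$. At $X=1$ they give a $2$-periodic exact complex of lattices, and the lattice of $\pi$ is a direct summand of one of its kernels. For a suitable choice of inducing data, both terms of the complex have no higher Bessel homology. The homology of the kernel is then periodic and bounded, so it vanishes in positive degrees and is torsion free in degree zero.

Several ingredients come from earlier work. The filtration of Lemma \ref{lem filtration} is that of \cite[\S15]{GGP} and \cite[\S1]{MW}. Over $\mathbb C$, the vanishing of higher Ext groups was conjectured by Prasad \cite{Pra} and proved for tempered representations by Chen \cite{Chen}. The idea of shifting degrees along sequences of induced representations appears there and in \cite{CS}. The periodic complex is Eisenbud's complex of a matrix factorisation \cite{Eis}, and the count in Step 2 of the proof of Theorem \ref{thm packets} is modelled on arguments for affine Hecke algebras \cite{Kle}. Droschl \cite{Dro} uses intertwining operators to study lifting and irreducibility of reductions for classical groups in banal characteristic. We need finer information on lattices, and do not use his results.

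Finally, we rely on the local Langlands correspondence for classical groups, exactly as the complex theorem does. We do not treat Fourier--Jacobi models, and we leave open the case of non-regular pairs at banal primes below the bound of Theorem \ref{main1}.

\section{Notation}

Let $\sigma$ generate $\mathrm{Gal}(F/F_0)$ and let $\varpi$ be a uniformiser of $F$. A \emph{space} is a finite dimensional $F$-vector space with a nondegenerate $\sigma$-Hermitian form. We write $G(V)$ for the full isometry group of a space $V$, $G^\circ(V)$ for $\SO(V)$ or $\U(V)$, and $w(V)$ for the Witt index. We work with $G(V)$ until Section \ref{sec GGP}. We put $G_n=\GL_n(F)$ and $\nu=|\det|_F$.

We fix a prime $\ell\neq p$, write $\m$ for the maximal ideal of $\O$, and fix an isomorphism $\Ql\simeq\mathbb C$. We say that $\ell$ is \emph{banal} for $G(V)$ if it divides the pro-order of no compact open subgroup. If $V\neq0$, this implies that $\ell$ is odd, that $q^k\not\equiv1\pmod\ell$ for $1\leqslant k\leqslant w(V)$, and hence that $\ell>w(V)$.

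All representations are smooth, and induction and Jacquet functors are normalised. We use the usual notation $A\times B$ and $A\rtimes\pi$. We write $r_n$ for the Jacquet functor of $G(V)$ attached to an isotropic subspace of dimension $n$, and call $\pi$ \emph{cuspidal} if $r_n(\pi)=0$ for all $n\geqslant1$. A representation $A$ of $G_n$ has \emph{degree} $n$, and we put $A^*(g)=A({}^t\sigma(g)^{-1})$. We call $A$ \emph{self-dual} if $A^*\simeq A$.

The \emph{letters} of an irreducible $\Ql$-representation $A$ of $G_n$ are the members of its supercuspidal support, with multiplicity. Its \emph{exponent} is the real number $e$ such that $A\nu^{-e}$ has unitary central character. For $\rho$ supercuspidal and $a\geqslant1$, the \emph{segment} $\St(\rho,a)$ is the unique irreducible subrepresentation of $\rho\nu^{(a-1)/2}\times\dots\times\rho\nu^{(1-a)/2}$.

An irreducible representation $A$ of $G_n$, $n\geqslant1$, is a \emph{prefix} of a finite length representation $\pi$ of $G(V)$ if some $A\otimes\pi'$ is a subquotient of $r_n(\pi)$. Prefixes of representations of $G_m$ are defined in the same way, using $G_n\times G_{m-n}$. The prefixes of a product of segments of exponent $e$ have exponent at least $e$.

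By the geometric lemma, $r_n(A\rtimes\pi)$ has a filtration whose graded pieces, the \emph{cells}, are built from the representations
\begin{equation}\label{cells}
(A_1\times B\times A_3^*)\otimes(A_2\rtimes\pi').
\end{equation}
Here $A_1\otimes A_2\otimes A_3$ and $B\otimes\pi'$ run over Jacquet modules of $A$ and $\pi$, and degree zero is allowed. If $n$ is the degree of $A$, the \emph{top} cell $A\otimes\pi$ is a quotient and the \emph{bottom} cell $A^*\otimes\pi$ is a subrepresentation.

\section{Background on integral representations}

A \emph{lattice} in a finite length $\Ql$-representation is a stable $\O$-submodule which spans it and whose invariants under each open pro-$p$ subgroup are finite free. The representation is \emph{integral} if it has a lattice, and $r_\ell$ denotes the semisimplified reduction. We write $x\equiv y$ if $r_\ell(x)=r_\ell(y)$. If $\ov\pi=r_\ell(\pi)$ is irreducible, Nakayama's lemma shows that $\pi$ has a unique lattice $L_\pi$ up to homothety. We use the following facts.

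\begin{enumerate}[(R-1)]
\item Parabolic induction and Jacquet functors commute with $r_\ell$ \cite{Vig,Dat}, and second adjointness holds over $\Fl$ \cite{DHKM1}. Hence, if $A\otimes\pi$ is irreducible, it occurs in the Jacquet module of every nonzero subrepresentation of $A\rtimes\pi$ and of every nonzero quotient of $A^*\rtimes\pi$.
\item The centre $\mathfrak z_n$ of the category of smooth $\O[G_n]$-modules acts on two irreducible $\Fl$-representations by the same character if and only if they have the same supercuspidal support \cite{Helm}. (Helm works over the Witt vectors of $\Fl$. What we deduce from this can be checked after a faithfully flat extension of $\O$.)
\item Suppose that $q^k\not\equiv1\pmod\ell$ for $1\leqslant k\leqslant n$. An integral supercuspidal representation $x$ of $G_n$ has supercuspidal reduction, and the lifts of this reduction are the $x\chi$ with $\chi\equiv1$ unramified. A product of integral segments, of total degree $n$, has irreducible reduction if the reductions of the segments are pairwise unlinked. See \cite[III]{Vig}, \cite{MS} and \cite[\S2]{KM1}.
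\end{enumerate}

Under the hypothesis of (R-3) we have $\ell\nmid2n$, so comparing central characters gives
\begin{equation}\label{twist}
\text{if $\chi\equiv1$ is unramified and $x\chi\simeq x$ or $x\chi^2\simeq x$, then $\chi=1$.}
\end{equation}

\begin{lemma}\label{lem irred}
Let $A\otimes\pi$ be irreducible over $\Fl$. Let $C$ be both a subrepresentation of $A\rtimes\pi$ and a quotient of $A^*\rtimes\pi$. If $A\otimes\pi$ occurs exactly once in the Jacquet module of $C$, then $C$ is irreducible.
\end{lemma}

\begin{proof}
If $0\neq C'\subsetneq C$, then by (R-1) it occurs in the Jacquet modules of both $C'$ and $C/C'$.
\end{proof}

\begin{lemma}\label{lem cusp}
Suppose that $\ell$ is banal for $G(V)$, and let $\pi$ be an irreducible cuspidal $\Ql$-representation of $G(V)$. Then $\pi$ is integral, $\ov\pi$ is irreducible and determines $\pi$, and $L_\pi$ is a direct summand of $C_c^\infty(G(V),\O)$.
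\end{lemma}

\begin{proof}
As $\ell$ is odd, Clifford theory reduces us to the same statement for $G=G^\circ(V)$. This group has compact centre, because the split orthogonal group in two variables has no cuspidal representation in our sense. Integrality and irreducibility are \cite[Proposition 4.15]{DHKM2}, and $\ov\pi\otimes\ov\pi^\vee$ is projective for $G\times G$ by \cite[II.3.9]{Vig}. So the surjection $C_c^\infty(G,\Fl)\to\ov\pi\otimes\ov\pi^\vee$ splits, necessarily by a multiple of the matrix coefficient map. The composite $L_\pi\otimes L_\pi^\vee\to C_c^\infty(G,\O)\to L_\pi\otimes L_\pi^\vee$ is therefore a unit, and $L_\pi$ is a direct summand of $C_c^\infty(G,\O)$. In particular $L_\pi$ is projective, so an isomorphism $\ov\pi\simeq\ov\pi{}'$ lifts.
\end{proof}

\section{Parameters and packets}

\subsection{Properties of packets}

Through the local Langlands correspondence for general linear groups, we view a \emph{parameter} for $V$ as a multiset $\phi$ of segments which is stable under $*$. Its total degree is $\dim V$, or $\dim V-1$ for an odd quadratic space, and its determinant is prescribed for an even quadratic space. A self-dual segment has a sign. We call it \emph{good} if this is the sign of the parameters for $V$, and \emph{bad} otherwise. Bad segments occur in $\phi$ with even multiplicity. For self-dual $\rho$, the segments $\St(\rho,a)$ and $\St(\rho,a+1)$ have opposite signs.

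The \emph{letters} of $\phi$ are those of its segments. The parameter is \emph{tempered} if its segments have exponent $0$, \emph{discrete} if they are good and distinct, and \emph{generic} if $L(s,\phi,\Ad)$ has no pole at $s=1$. We write $\Pi_\phi$ for the set of irreducible representations of $G(V)$ with parameter $\phi$. Tempered and discrete parameters correspond to tempered representations and discrete series. For the correspondence we refer to \cite{Art,Mok,KMSW,CZ,Ish}, and for summaries to \cite[\S2]{GI2} and \cite[Appendix B]{AG}. We use four properties.

\begin{enumerate}[(P-1)]
\item Let $\phi=\delta+\phi_0+\delta^*$ be generic, where $\delta$ has positive exponent, maximal among the segments of $\phi$. Then $\phi_0$ is generic, and $\pi_0\mapsto\delta\rtimes\pi_0$ is a bijection $\Pi_{\phi_0}\to\Pi_\phi$ (\cite{MW}, \cite[\S9]{GI2}).

\item Let $\phi=\delta+\phi_0+\delta^*$ be tempered. Then $\Pi_\phi$ is the disjoint union, over $\pi_0\in\Pi_{\phi_0}$, of the sets of irreducible summands of $\delta\rtimes\pi_0$. This representation is the sum of two non-isomorphic irreducible ones if $\delta$ is good and not in $\phi_0$. Otherwise it is irreducible.

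\item Let $\phi$ be discrete, and let $x=\rho\nu^r$, with $\rho$ unitary, be a supercuspidal prefix of $\pi\in\Pi_\phi$. Then $a=2r+1$ is an integer at least $2$, and $\St(\rho,a)\in\phi$. Moreover $\pi$ embeds in $\Delta\rtimes\pi_0$ for some $\pi_0\in\Pi_{\phi_0}$, where:
\begin{enumerate}[(a)]
\item if $a=2$ or $\St(\rho,a-2)\notin\phi$, then $\Delta=x$ and $\phi_0=\phi-\St(\rho,a)+\St(\rho,a-2)$, the last term being omitted if $a=2$;
\item otherwise $\Delta=\St(\rho,a-1)\nu^{1/2}$ and $\phi_0=\phi-\St(\rho,a)-\St(\rho,a-2)$.
\end{enumerate}
This is part of the classification of discrete series \cite{Moe,MT,Xu}; by (P-2), the Jordan blocks of $\pi$ are the segments of $\phi$.

\item Let $A$ be an irreducible product of segments and $\pi_0\in\Pi_{\phi_0}$. Give the compact open subgroups of unipotent radicals volumes which are powers of $p$. The composite of the standard intertwining operators $A\nu^s\rtimes\pi_0\to A^*\nu^{-s}\rtimes\pi_0\to A\nu^s\rtimes\pi_0$ is a scalar $j$. Up to a constant in $\O^\times$,
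\[
j^{-1}=\Lambda(s,A\otimes\phi_0^\vee)\,\Lambda(2s,R\circ A),\qquad
\Lambda(s,U)=\frac{L(1+s,U)\,L(1-s,U^\vee)}{L(s,U)\,L(-s,U^\vee)}.
\]
Here $R$ is the symmetric square, exterior square or Asai representation for which, when $\delta$ is a self-dual segment, $L(s,R\circ\delta)$ has a pole at $s=0$ exactly if $\delta$ is bad. This is the formula for the Plancherel measure as a product of four $\gamma$-factors (\cite[Appendix B]{GI1}, \cite[Appendix B]{AG}), whose $\varepsilon$-factors multiply to a power of $p$.
\end{enumerate}

\begin{lemma}\label{lem prefix}
Let $\phi$ be generic, let $e\geqslant0$ be the largest exponent of its segments, and let $B$ be a prefix of $\pi\in\Pi_\phi$.
\begin{enumerate}[(i)]
\item The letters of $B$ are letters of $\phi$.
\item The exponent of $B$ is at least $-e$. It is positive if $\phi$ is discrete.
\item If $\phi$ is tempered and $B$ has exponent $0$, then $B$ is a product of segments $\delta_i$ of exponent $0$ with $\sum(\delta_i+\delta_i^*)\subset\phi$. Such a product is determined by its letters.
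\end{enumerate}
\end{lemma}

\begin{proof}
By (P-1), (P-2), (P-3) and induction, $\pi$ embeds in a representation induced from letters of $\phi$ and a cuspidal representation. This gives (i). Part (ii) follows from Casselman's criterion, (P-1) and \eqref{cells}. In (iii), Casselman's criterion shows that in any subquotient $B'\otimes\pi'$ of $r_n(\pi)$ with $B'$ of exponent $0$, both $B'$ and $\pi'$ are tempered. A multiset of segments of exponent $0$ is determined by its letters. Hence the summand of $r_n(\pi)$ attached to the letters of $B$ has a quotient $B\otimes\pi'$. So $\pi$ embeds in $B\rtimes\pi'$, and (P-2) applies.
\end{proof}

\subsection{Regular parameters}

A parameter is \emph{integral} if its letters are.

\begin{definition}\label{def regular}
An integral parameter $\phi$ is \emph{regular} if, for all letters $x,y$ of $\phi$ and $k\in\{0,1\}$,
\[x\equiv y\nu^k\ \Longrightarrow\ x\simeq y\nu^k.\]
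A pair $(\phi,\phi')$ is \emph{regular} if $\phi$ and $\phi'$ are regular and, for all letters $x$ of $\phi$ and $y$ of $\phi'$,
\[x^\vee\equiv y\nu^{1/2}\ \Longrightarrow\ x^\vee\simeq y\nu^{1/2}.\]
\end{definition}

The second condition is symmetric in $\phi$ and $\phi'$. Regularity passes from $\phi$ to the parameters $\phi_0$ of (P-1), (P-2) and (P-3), since their letters are letters of $\phi$. If $\phi$ is regular, two multisets of letters of $\phi$ with the same reduction are equal. Two segments made of letters of $\phi$ are then linked as soon as their reductions are.

\section{Reduction of packets modulo $\ell$}

In this section $\ell$ is banal for $G(V)$, and $\phi$ is a regular generic parameter for $V$.

\subsection{Integral intertwining operators}

Let $A$ be an irreducible product of segments, of degree $n$, and let $\pi_0\in\Pi_{\phi_0}$ with $\phi_0$ generic. Assume that $A\rtimes\pi_0$ is a representation of $G(V)$, and that the letters of $A$ and of $\phi_0$ are letters of $\phi$. Fix lattices $L_A$ and $L_0$ in $A$ and $\pi_0$.

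Put $\chi_X=X^{\mathrm{val}\circ\det}$, and let $\A$ be the localisation of $\O[X^{\pm1}]$ at the maximal ideal $(\m,X-1)$. Consider the $\A$-modules
\[I=L_A\chi_X\rtimes L_0,\qquad I^*=L_A^*\chi_X^{-1}\rtimes L_0 .\]
Let $M:I\to I^*$ and $M^*:I^*\to I$ be the standard intertwining operators, which are defined over $\Ql(X)$. Their composite in either order is $j=j(X)$.

We recall the algebraic description of $M$ (\cite[IV.1]{Wal1}, \cite[\S7]{Dat}). Under Frobenius reciprocity, $M$ corresponds to the unique equivariant retraction of $r_n(I)$ onto its bottom cell. Let $\zeta$ be an element of the Bernstein centre of $G_n$, with coefficients depending on $X$, which kills the quotient of $r_n(I)$ by the bottom cell and acts on that cell by a scalar $b(X)\neq0$. Then the retraction is $\zeta/b(X)$. In particular:
\begin{equation}\label{regcrit}
\parbox{0.8\textwidth}{$M$ is regular and nonzero at $X_0$ if, at $X_0$, no constituent of another cell has a first factor with the same letters as the bottom cell.}
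\end{equation}

\begin{lemma}\label{lem operators}
\begin{enumerate}[(i)]
\item The function $j$ is a unit of $\A$ times a power of $X-1$.
\item If $(X-1)^kM$ is regular at $X=1$, then it maps $I$ to $I^*$. If it is also invertible at $X=1$, then it is an isomorphism $I\to I^*$. The same holds for $M^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0\in1+\m$ with $X_0\neq1$, and put $\chi=\chi_{X_0}$. Let $x$ be a letter of $A$ or $A^*$, let $y$ be a letter of $\phi$, and let $i\in\{0,\pm1\}$. By regularity and \eqref{twist},
\begin{equation}\label{separate}
x\chi^{\pm1}\not\simeq y\nu^i\quad\text{and}\quad x\chi^{\pm2}\not\simeq y\nu^i .
\end{equation}

By (P-4), $j$ is a unit times a product of factors $(1-cX^m)^{\pm1}$ with $c\in\O^\times$ and $m\neq0$. By \eqref{separate}, none of them vanishes at any such $X_0$. Splitting them into linear factors gives (i).

For (ii), let $z$ be the central element $\varpi1_n$ of $G_n$. On the cell \eqref{cells} in which $A_1$ and $A_3$ have degrees $n_1$ and $n_3$, the eigenvalues of $z$ have the form $cX^{n_1-n_3}$ with $c\in\O^\times$. We have $n_1-n_3=-n$ only for the bottom cell. Take for $\zeta$ a product of operators $z-cX^{n_1-n_3}$ belonging to the other cells. Then $b(X)M$ has coefficients in $\O[X^{\pm1}]$, and $b(X)$ is a unit of $\O[X^{\pm1}]$ times a product of factors $X-X_0$ with $X_0\in\O^\times$.

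If $X_0\not\equiv1$, the factor $X-X_0$ is a unit of $\A$. If $X_0\equiv1$ and $X_0\neq1$, then $M$ is regular at $X_0$ by \eqref{regcrit} and \eqref{separate}. So this monic factor divides the coefficients of $b(X)M$ in $\O[X^{\pm1}]$ and can be cancelled. The same applies to the superfluous factors $X-1$. This proves the first assertion, for $M$ and likewise for $M^*$. The second follows from the first and from (i), because $M^{-1}=j^{-1}M^*$.
\end{proof}

\begin{lemma}\label{lem orders}
\begin{enumerate}[(i)]
\item Let $A=\delta$ be a self-dual segment, with multiplicity $m$ in the tempered parameter $\phi_0$. Put $h=m$ if $\delta$ is good and $h=m+1$ if it is bad. Then $(X-1)^hM$ is regular and invertible at $X=1$.
\item Let $A=\Delta$ and $\pi_0$ be as in (P-3). Then $M$ and $M^*$ are regular at $X=1$, and $j$ has a simple zero there.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (P-4), $j$ has a pole of order $2h$ at $X=1$. On the unitary axis $M^*$ is the adjoint of $M$, so $|j|^{-1/2}M$ is unitary. This gives the assertion.

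(ii) The operator $M$ is regular because $\Delta$ has positive exponent and $\pi_0$ is tempered. Since $\St(\rho,a)\notin\phi_0$, the letter $x$ is not a prefix of $\pi_0$. So the operator $x^*\rtimes\pi_0\to x\rtimes\pi_0$ is regular by \eqref{regcrit}, which settles the regularity of $M^*$ in case (a). In case (b), put $\delta=\St(\rho,a-2)$. Then $\Delta^*\subset\delta\times x^*$, and $M^*$ is the restriction of the composite of the standard operators
\[\delta\times x^*\rtimes\pi_0\to\delta\times x\rtimes\pi_0\to x\times\delta\rtimes\pi_0\to x\times\delta^*\rtimes\pi_0 .\]
We have just treated the first one. The second is regular because $x$ is not a letter of $\delta$, and the third by (i) with $h=0$.

It remains to evaluate (P-4) at $s=0$. The factor $L(s,\St(\rho,b)\otimes\St(\rho,b')^\vee)$ has simple real poles at $-|b-b'|/2-i$ for $0\leqslant i<\min(b,b')$, and no other real pole. In case (a), the only factor with a pole is $L(1-s,x^\vee\otimes\phi_0)$ if $a\geqslant3$, and $L(1-2s,(R\circ x)^\vee)$ if $a=2$. This pole is simple.

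In case (b), the segment $\delta'=\St(\rho,a-1)$ is bad. The term $\Lambda(s,\Delta\otimes\phi_0^\vee)$ is finite and nonzero, because neither $\St(\rho,a)$ nor $\St(\rho,a-2)$ is in $\phi_0$. Next, $L(s,R\circ\delta')$ is a product of factors $L(s+i,R_i\circ\rho)$ for $0\leqslant i\leqslant a-2$, where $R_i$ alternates between the two constituents of the (twisted) tensor square. It has a simple pole at $0$, hence none at $-1$. So $\Lambda(2s,R\circ\Delta)$ has a simple pole.
\end{proof}

\subsection{Irreducibility and lattices}

\begin{theorem}\label{thm packets}
Every $\pi\in\Pi_\phi$ is integral and has irreducible reduction, and $r_\ell$ is injective on $\Pi_\phi$. Moreover:
\begin{enumerate}[(i)]
\item in the situation of (P-1) or (P-2), $L_\delta\rtimes L_{\pi_0}$ is the direct sum of lattices in the irreducible summands of $\delta\rtimes\pi_0$;
\item in the situation of (P-3), there are exact sequences of lattices
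\[0\to C\to L_\Delta\rtimes L_{\pi_0}\to C'\to0,\qquad 0\to C'\to L_\Delta^*\rtimes L_{\pi_0}\to C\to0\]
such that $L_\pi$ is a direct summand of $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue by induction on $\dim V$. By (R-2), a Jacquet module is the direct sum of its \emph{parts}, indexed by the supercuspidal support of the first factor. By Lemma \ref{lem prefix}(i) and regularity, distinct parts stay distinct modulo $\ell$ in all the Jacquet modules below.

\smallskip\noindent\emph{Step 1: $\phi$ contains a segment which is not self-dual.} If $\phi$ is not tempered, let $A$ be the product of its segments of maximal exponent $e$. Otherwise let $A$ be the product of all the copies in $\phi$ of one non-self-dual segment $\delta$. Let $n$ be its degree. By (P-1) and (P-2) we have $\pi=A\rtimes\pi_0$, and $\ov A$ is irreducible by (R-3).

We claim that the $A^*$-part of $r_n(\pi)$ is just the bottom cell. In the first case, the factors $A_1$, $B$ and $A_3^*$ of \eqref{cells} have exponents $\geqslant e$, $>-e$ and $\geqslant-e$ respectively, so $A_1$ and $B$ must have degree zero. In the second case they must all have exponent $0$, so each is a product of copies of $\delta^*$. This is impossible for $A_1$ because $\delta\not\simeq\delta^*$, and for $B$ by Lemma \ref{lem prefix}(iii), unless they have degree zero. This proves the claim.

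By \eqref{regcrit}, $M$ is regular and nonzero at $X=1$. It is then invertible there, since $\pi$ is irreducible. By Lemma \ref{lem operators}, $\ov A\rtimes\ov\pi_0\simeq\ov A{}^*\rtimes\ov\pi_0$, and this representation is irreducible by Lemma \ref{lem irred}. Its Jacquet module determines $\ov\pi_0$, hence $\pi_0$ and $\pi$. Assertion (i) is trivial for a non-self-dual segment.

\smallskip\noindent\emph{Step 2: $\phi=2\delta+\phi_0$ is tempered and $\delta$ is self-dual.} Let $n$ be the degree of $\delta$, let $h$ be as in Lemma \ref{lem orders}(i), and write $Y(\cdot)$ for the $\delta$-part of $r_n(\cdot)$. Let $z=\varpi1_n$ act on $\delta$ by $c$. By \eqref{cells} and Lemma \ref{lem prefix}, $Y(\delta\rtimes\pi_0)$ has a three-step filtration. Its bottom and top pieces are $\delta\otimes\pi_0$. Its middle piece is obtained from $Y(\pi_0)$ by applying $\delta\rtimes-$ to the second factor. If $h\leqslant1$, then $Y(\pi_0)=0$.

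Suppose that $h=0$, so that $\delta\rtimes\pi_0=\pi_+\oplus\pi_-$. Each $Y(\pi_\pm)$ is $\delta\otimes\pi_0$. By Lemmas \ref{lem operators} and \ref{lem orders}, $M$ specialises to an automorphism of $L_\delta\rtimes L_{\pi_0}$. Its square is a scalar. It is not itself a scalar, since it corresponds to a map which is nonzero on the bottom cell. As $\ell$ is odd, its eigenspaces split the lattice, which proves (i). By Lemma \ref{lem irred}, $\ov\pi_+$ and $\ov\pi_-$ are irreducible. They are not isomorphic, because by Frobenius reciprocity the endomorphism algebra of $\ov\delta\rtimes\ov\pi_0$ has dimension at most $2$. Finally, each of them determines $\ov\pi_0$.

Suppose now that $h\geqslant1$, so that $\pi=\delta\rtimes\pi_0$ is irreducible and (i) is trivial. We claim that:
\begin{itemize}
\item $(z-c)^{h-1}$ kills $Y(\ov\pi_0)$;
\item in the Grothendieck group, $Y(\pi)$ is $(h+1)(\delta\otimes\pi_0)$ plus at most one further term $\delta\otimes\pi_0'$, with $\pi_0'\in\Pi_{\phi_0}$ different from $\pi_0$.
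\end{itemize}
This is clear for $h=1$. For $h=2$, the representation $\pi_0$ is one of two summands of some $\delta\rtimes\pi_{00}$, and $Y(\pi_0)=\delta\otimes\pi_{00}$, so the claim follows from the filtration. For $h\geqslant3$ we have $\pi_0=\delta\rtimes\pi_{00}$, where $\pi_{00}$ has invariant $h-2$. The claim then follows from the filtration, (P-2) and induction on $h$.

Put $Y=Y(\ov\delta\rtimes\ov\pi_0)$. By the induction hypothesis on $\Pi_{\phi_0}$, the representation $\ov\delta\otimes\ov\pi_0$ occurs exactly $h+1$ times in $Y$, and any other constituent occurs at most once. So $r_\ell(\pi)$ determines $\pi_0$, hence $\pi$.

We next show that $(z-c)^h\neq0$ on $Y$. Work over $\A/\m\A$. By (R-2), there is a central element $\zeta_0$ which kills the constituents of the cells whose support at $X=1$ is not that of $\ov\delta$, and is invertible on the others. We may take
\[\zeta=\zeta_0\,(z-cX^n)(z-c)^{h-1}.\]
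Since $z$ acts on the bottom cell by $cX^{-n}$ and $\ell\nmid2n$, the scalar $b(X)$ is a unit times $(X-1)^h$. By Lemmas \ref{lem operators} and \ref{lem orders}, $(X-1)^hM$ is invertible modulo $(\m,X-1)$. So $\zeta$ is nonzero at $X=1$, which gives the assertion.

The operator $(z-c)^h$ maps $Y$ to its bottom piece and kills the two lower pieces. It therefore maps the top piece isomorphically onto the bottom one. Let $\pi_1$ be a nonzero subrepresentation of $\ov\delta\rtimes\ov\pi_0$, and put $Y_1=Y(\pi_1)$. By Frobenius reciprocity $Y_1$ surjects onto the top piece, so $(z-c)^hY_1\simeq\ov\delta\otimes\ov\pi_0$. Each of the $h+1$ quotients $(z-c)^iY_1/(z-c)^{i+1}Y_1$, for $0\leqslant i\leqslant h$, surjects onto this representation. Hence $\ov\delta\otimes\ov\pi_0$ does not occur in $Y/Y_1$. By (R-1), $\pi_1$ is the whole of $\ov\delta\rtimes\ov\pi_0$, which is thus irreducible.

\smallskip\noindent\emph{Step 3: $\phi$ is discrete and $\pi$ is not cuspidal.} Take $x$, $\Delta$ and $\pi_0$ as in (P-3). By Lemmas \ref{lem operators} and \ref{lem orders}, $M$ and $M^*$ are integral, and $M^*M=MM^*=u(X-1)$ with $u\in\A^\times$. Let $f$ and $f^*$ be their specialisations at $X=1$, so that $ff^*=0$ and $f^*f=0$.

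If $f(v)=0$, lift $v$ to $\tilde v\in I$ and write $M\tilde v=(X-1)\tilde v'$. Then $u\tilde v=M^*\tilde v'$, so $v\in\im f^*$. Hence $\ker f=\im f^*$, and likewise $\ker f^*=\im f$. Calling these lattices $C$ and $C'$, we obtain the two exact sequences. The representation $C'\otimes\Ql$ is the Langlands quotient of $\Delta\rtimes\pi_0$, which is not tempered. So $\pi\subset C\otimes\Ql$.

Put $T=L_{\pi_0}$ in case (a), and $T=L_\delta\rtimes L_{\pi_0}$ with $\delta=\St(\rho,a-2)$ in case (b). By induction $T=\bigoplus L_{\tau_i}$, where the $\tau_i$ are distinct members of the packet of $\phi-\St(\rho,a)+\St(\rho,a-2)$. None of them has $x$ as a prefix. So the $x$-parts of the Jacquet modules of $x\rtimes\tau_i$ and $x^*\rtimes\tau_i$ are both $x\otimes\tau_i$.

In case (b), since $\ov\Delta$ is irreducible, there are a surjection $L_x^*\times L_\delta\to L_\Delta^*$ and an embedding $L_\Delta\to L_x\times L_\delta$ which stays injective modulo $\m$. So in both cases $C$ is the image of a map
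\[L_x^*\rtimes T\to L_x\rtimes T,\]
and $C/\m C$ embeds in the reduction of the target. By Frobenius reciprocity this map is diagonal with respect to the $\tau_i$. Hence $C=\bigoplus C_i$, where $C_i/\m C_i$ is a quotient of $\ov x^*\rtimes\ov\tau_i$ and a subrepresentation of $\ov x\rtimes\ov\tau_i$. By Lemma \ref{lem irred} it is irreducible or zero. So one of the $C_i$ is a lattice in $\pi$, and $\ov\pi$ is irreducible. This proves (ii).

Finally, $\ov\pi$ determines whether $x$ is a prefix of $\pi$. If it is, $\ov\pi$ determines $\ov\tau_i$, hence $\tau_i$, hence $\pi$, which is the unique irreducible subrepresentation of $x\rtimes\tau_i$.

\smallskip\noindent\emph{Step 4: $\pi$ is cuspidal.} This is Lemma \ref{lem cusp}.
\end{proof}

\section{Bessel homology}

\subsection{Definitions}

Suppose that $V$ is the orthogonal sum of $W$, a line $Fe_{k+1}$, and $k$ hyperbolic planes containing an isotropic subspace with basis $e_1,\dots,e_k$. The \emph{Bessel subgroup} is
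\[S=\{g\in G(V):\ ge_i-e_i\in\langle e_1,\dots,e_{i-1}\rangle\ \text{for }1\leqslant i\leqslant k+1\}.\]
It is unimodular, and it is an extension of $G(W)$ by a unipotent group. Fix a nontrivial character $\psi:F\to\O^\times$. Let $\xi(g)$ be the value of $\psi$ at the sum, over $1\leqslant i\leqslant k$, of the coefficients of $e_i$ in $ge_{i+1}$. Up to conjugacy, $(S,\xi)$ does not depend on the choices, and $\xi$ is conjugate to $\xi^{-1}$.

For lattices $\Pi$ and $T$ in representations of $G(V)$ and $G(W)$, we put
\[H_i(\Pi,T)=H_i(T,\Pi)=H_i(S,\Pi\otimes_\O T\otimes\xi^{-1}),\]
where the right-hand side is the derived functor of coinvariants on smooth $\O[S]$-modules. This is defined, in one order or the other, as soon as $V\oplus(-W)$ is Witt equivalent to a line. We then call $\{V,W\}$ a \emph{Bessel pair}. The condition is insensitive to adding hyperbolic planes to either space.

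If $\ell$ is banal for $G(W)$, the chain complex of its extended building is a finite projective resolution of $\O$. So $H_i(\Pi,T)=0$ for all large $i$.

\subsection{Removing an induced factor}

We write $A^{(i)}$ for the Bernstein--Zelevinsky derivatives \cite{BZ}, which are exact functors over $\O$.

\begin{lemma}\label{lem filtration}
Let $V^+=V\oplus Fv$ be an orthogonal sum. Let $Y\subset V^+$ be isotropic of dimension $n\geqslant1$, with $Y^\perp/Y\simeq W$. Let $A$ and $T$ be $\O$-representations of $G_n$ and $G(W)$. The restriction of $A\rtimes T$ to $G(V)$ has a filtration with quotients
\[A^{(n)}\otimes\ind_S^{G(V)}(T\otimes\xi)\qquad\text{and}\qquad A^{(n-i)}\nu^{1/2}\rtimes U_i\quad(1\leqslant i\leqslant n),\]
for certain representations $U_i$, which may be zero.
\end{lemma}

\begin{proof}
By Witt's theorem, $G(V)$ has at most two orbits on isotropic $n$-dimensional subspaces of $V^+$. The subspaces contained in $V$, if there are any, form a closed orbit, which gives the term $i=n$.

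For the open orbit we may assume that $Y\not\subset V$. Its stabiliser in $G(V)$ surjects onto $P_n\times G(W)$, where $P_n\subset\GL(Y)$ is the mirabolic subgroup fixing the linear form $\langle\cdot,v\rangle$. Choose a basis $e_1,\dots,e_{n-1},y$ of $Y$ with $e_i\in V$, and let $e_n$ be the projection of $y$ to $V$.

The Bernstein--Zelevinsky filtration of $A|_{P_n}$ has one quotient for each $0\leqslant i<n$. It is compactly induced, without normalisation, from $A^{(n-i)}\nu^{(n-i)/2}\otimes\psi$ on the subgroup of block upper triangular matrices with one diagonal block in $G_i$ and the other upper unitriangular.

For $i=0$, the preimage of this subgroup in $G(V)$ is $S$, and we get the first term. For $i\geqslant1$, the preimage contains the unipotent radical of the stabiliser of $\langle e_1,\dots,e_i\rangle$ in $G(V)$. This radical acts trivially, and the quotient by it is the product of $G_i$ and a smaller Bessel subgroup. So the term is parabolically induced. With $\epsilon=1$ in the quadratic case and $\epsilon=0$ otherwise, the twist on $G_i$ is
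\[\nu^{(n-i)/2}\,\nu^{(\dim V+1-n-\epsilon)/2}=\nu^{1/2}\,\nu^{(\dim V-i-\epsilon)/2},\]
and the last factor is the one which normalises the induction.
\end{proof}

Below, $A$ is a product of lattices in segments with irreducible generic reductions. Its top derivative is then free of rank one. We say that $A$ is \emph{disjoint} from a lattice $T$ if there are no prefixes $A'$ of $A\otimes\Ql$ and $B$ of $T\otimes\Ql$ such that $(A'\nu^{1/2})^\vee$ and $B$ have the same supercuspidal support modulo $\ell$.

\begin{proposition}\label{prop remove}
Let $\Pi$ and $T$ be lattices in finite length representations of the groups of a Bessel pair, in either order. If $A$ is disjoint from $T$, then
\[H_*(A\rtimes\Pi,T)\simeq H_*(\Pi,T).\]
\end{proposition}

\begin{proof}
Let $n$ be the degree of $A$. Let $d$ be the dimension of the space of $A\rtimes\Pi$ minus that of the space of $T$. It is odd.

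Suppose that $d=1$, and apply Lemma \ref{lem filtration} to $A\rtimes\Pi$. By Shapiro's lemma, the first quotient contributes $H_*(\Pi,T)$, and the $i$-th contributes the homology of a Levi subgroup with coefficients in
\[(A^{(n-i)}\nu^{1/2}\otimes U_i)\otimes r_i(T).\]
On this homology, the action of $\mathfrak z_i$ through $A^{(n-i)}\nu^{1/2}$ agrees with its action through $r_i(T)$, up to the involution of $\mathfrak z_i$ given by duality. Each of these two modules is torsion free, and is killed by a product of kernels of characters $\mathfrak z_i\to\O$ attached to prefixes. By disjointness and (R-2), the two resulting ideals are comaximal. So this homology vanishes, and the case $d=1$ follows.

For the other cases we use an integral unramified character $\chi$ of $F^\times$. As $\Fl$ is infinite, we can choose it so that, modulo $\ell$, the characters $\chi^{\pm1}$ and their twists by $\nu^{\pm1/2}$ avoid the supercuspidal supports of the prefixes of the representations already present, and the duals of these supports.

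If $d<1$, let $A'$ be the product of $(1-d)/2$ copies of $\chi$. Both $A'$ and $A'\times A$ are disjoint from $T$. Applying the case $d=1$ twice gives
\[H_*(A\rtimes\Pi,T)\simeq H_*((A'\times A)\rtimes\Pi,T)\simeq H_*(\Pi,T).\]

If $d\geqslant3$, we argue by induction on $d$, using
\[H_*(A\rtimes\Pi,T)\simeq H_*(A\rtimes\Pi,\chi\rtimes T)\simeq H_*(\Pi,\chi\rtimes T)\simeq H_*(\Pi,T).\]
The first isomorphism is the proposition for $\chi$, with difference $2-d<1$. The second is the proposition for $A$, with difference $d-2$; note that $A$ is disjoint from $\chi\rtimes T$ by \eqref{cells}. The third is the proposition for $\chi$, with difference $2+2n-d$. If $n=1$ this difference is at most $1$, so the proposition holds whenever $A$ has degree one. This in turn gives the third isomorphism for every $n$.
\end{proof}

\section{Lifting distinction}

\begin{theorem}\label{thm integral}
Let $\{V,W\}$ be a Bessel pair, and suppose that $\ell$ is banal for $G(V)$ and $G(W)$. Let $(\phi,\phi')$ be a regular pair of generic parameters, and let $\pi\in\Pi_\phi$ and $\tau\in\Pi_{\phi'}$. Then $H_i(L_\pi,L_\tau)=0$ for $i\geqslant1$, and $H_0(L_\pi,L_\tau)$ is a free $\O$-module of finite rank.
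\end{theorem}

\begin{proof}
Call a pair of lattices \emph{acyclic} if it has these two properties. Acyclicity passes to direct summands. We argue by induction on $\dim V+\dim W$, and may exchange the two sides freely.

Suppose that $A$ is made of letters of $\phi$. By Lemma \ref{lem prefix}(i) and the regularity of the pair, $L_A$ is disjoint from $L_\tau$ as soon as no $(A'\nu^{1/2})^\vee$, with $A'$ a prefix of $A$, has the same letters as a prefix of $\tau$. So disjointness can be checked in characteristic zero.

\smallskip\noindent\emph{Suppose that $\phi$ and $\phi'$ are not both discrete.} Let $e\geqslant0$ be the largest exponent of a segment of $\phi$ or $\phi'$. After exchanging the sides if necessary, we can write $\phi=\delta+\phi_0+\delta^*$ with $\delta$ of exponent $e$. By Theorem \ref{thm packets}(i), $L_\pi$ is a direct summand of some $L_\delta\rtimes L_{\pi_0}$. If $A'$ is a prefix of $\delta$, then $(A'\nu^{1/2})^\vee$ has exponent at most $-e-\frac12$. The prefixes of $\tau$ have exponent at least $-e$, by Lemma \ref{lem prefix}(ii). So Proposition \ref{prop remove} gives
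\[H_*(L_\delta\rtimes L_{\pi_0},L_\tau)\simeq H_*(L_{\pi_0},L_\tau),\]
and we conclude by induction.

\smallskip\noindent\emph{Suppose that both are discrete, and that $\pi$ and $\tau$ are not both cuspidal.} Among all the supercuspidal prefixes of $\pi$ and $\tau$, choose one, $x$, whose exponent $r$ is minimal. We may assume that it is a prefix of $\pi$. Take $\Delta$ and $\pi_0$ as in (P-3).

We claim that both $L_\Delta$ and $L_\Delta^*$ are disjoint from $L_\tau$. Recall that the prefixes of $\tau$ have positive exponent. In case (b), the prefixes $A'$ of $\Delta$ and $\Delta^*$ have exponent at least $-\frac12$, so $(A'\nu^{1/2})^\vee$ has exponent at most $0$. In case (a), the same argument applies to $\Delta=x$. For $\Delta^*=x^*$, the supercuspidal representation $(x^*\nu^{1/2})^\vee$ has exponent $r-\frac12$, so it is not a prefix of $\tau$, by the minimality of $r$. This proves the claim.

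By Proposition \ref{prop remove} and induction, $L_\Delta\rtimes L_{\pi_0}$ and $L_\Delta^*\rtimes L_{\pi_0}$ both form acyclic pairs with $L_\tau$. The exact sequences of Theorem \ref{thm packets}(ii) then give, for $i\geqslant1$,
\[H_i(C,L_\tau)\simeq H_{i+1}(C',L_\tau),\qquad H_i(C',L_\tau)\simeq H_{i+1}(C,L_\tau).\]
These groups vanish for large $i$, hence for all $i\geqslant1$. It follows that $H_0(C,L_\tau)$ embeds in $H_0(L_\Delta\rtimes L_{\pi_0},L_\tau)$, so it is torsion free. It is also a quotient of $H_0(L_\Delta^*\rtimes L_{\pi_0},L_\tau)$, so it is finitely generated. As $\O$ is a valuation ring, it is free. Thus $(C,L_\tau)$ is acyclic, and so is $(L_\pi,L_\tau)$.

\smallskip\noindent\emph{Suppose that $\pi$ and $\tau$ are cuspidal.} Put $G=G(V)\times G(W)$, and view $S$ as a closed subgroup of $G$. By Lemma \ref{lem cusp}, $L_\pi\otimes L_\tau$ is a direct summand of $C_c^\infty(G,\O)$. The homology of $C_c^\infty(G,\O)\otimes\xi^{-1}$ is concentrated in degree zero. There it is the module of compactly supported locally constant sections of a line bundle on $S\backslash G$, which is free. So $H_0(L_\pi,L_\tau)$ is projective over the local ring $\O$, hence free. Its rank is the multiplicity in characteristic zero, which is finite by \cite{AGRS} and \cite[\S15]{GGP}.
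\end{proof}

\begin{corollary}\label{cor lift}
Under the hypotheses of Theorem \ref{thm integral},
\[\dim_{\Fl}\Hom_S(\ov\pi\otimes\ov\tau,\xi)=\dim_{\Ql}\Hom_S(\pi\otimes\tau,\xi),\]
and $\Ext^i_S(\ov\pi\otimes\ov\tau,\xi)=0$ for $i\geqslant1$. Every Bessel functional on $\ov\pi\otimes\ov\tau$ is the reduction of an $\O$-valued Bessel functional on $L_\pi\otimes L_\tau$.
\end{corollary}

\begin{proof}
The groups $H_*(L_\pi,L_\tau)$ are computed by a complex of projective $\O$-modules. Its base changes to $\Fl$ and $\Ql$ compute the homology over these fields, whose duals are the Ext groups. By the theorem, this complex is homotopy equivalent to a finite free module placed in degree zero.
\end{proof}

\section{The Gan--Gross--Prasad conjecture modulo $\ell$}\label{sec GGP}

In Sections \ref{sec modular} and \ref{sec main} we fix a Bessel pair $W\subset V$ and assume that
\begin{equation}\label{bound}
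q^k\not\equiv1\pmod\ell\qquad\text{for }1\leqslant k\leqslant\dim V+\dim W.
\end{equation}
Then $\ell$ is banal for $\GL(V)$, hence for all the pure inner forms of our groups, and (R-3) applies to all the letters involved.

\subsection{$\ell$-modular parameters}\label{sec modular}

An \emph{$\ell$-modular parameter} $\ov\phi$ is the multiset of the reductions of the segments of an integral parameter $\phi$, which we call a \emph{lift} of it. It is \emph{generic} if the reduction of the Euler factor $L(s,\phi,\Ad)$ has no pole at $s=1$. By (R-3), the segments of two lifts differ by unramified characters congruent to $1$, so this reduction does not depend on the lift. Every lift of a generic $\ov\phi$ is generic.

A self-dual supercuspidal $\Fl$-representation has a unique self-dual lift. Indeed, if $\rho$ is any lift, then $\rho^*\simeq\rho\chi$ with $\chi\equiv1$, and $\rho\chi^{1/2}$ is self-dual for the square root $\chi^{1/2}\equiv1$. Uniqueness follows from \eqref{twist}. The same then holds for segments. We call a self-dual segment modulo $\ell$ good or bad according to its self-dual lift. The component group of $\ov\phi$ is defined from its good segments, as in characteristic zero.

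\begin{proposition}\label{prop lift}
Every pair $(\ov\phi,\ov\phi{}')$ of $\ell$-modular parameters for $(V,W)$ lifts to a regular pair. In a regular lift, the self-dual segments lift to self-dual segments.
\end{proposition}

\begin{proof}
Form a graph with two kinds of vertices: the distinct letters of $\ov\phi$, and the duals of the distinct letters of $\ov\phi{}'$. Draw an arrow of weight $1$ from $u$ to $u'$ if they are of the same kind and $u'\simeq u\nu$. Draw an arrow of weight $\frac12$ if they are of different kinds and $u'\simeq u\nu^{1/2}$. The weight of a path is the signed sum of the weights of its arrows.

The vertices of a connected component have a common degree $d$, and there are at most $(\dim V+\dim W)/d$ of them. So a simple cycle through $u$ has integer weight $k$ with $d|k|\leqslant\dim V+\dim W$. Since $u\nu^k\simeq u$, we have $q^{dk}\equiv1$, and $k=0$ by \eqref{bound}. A lift of one vertex therefore extends uniquely to a lift of its component which respects all the arrows.

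The involution $*$ acts on the graph and reverses the arrows. If it exchanges two components, lift one of them arbitrarily and the other by applying $*$. If it preserves the component of $u$, let $k$ be the weight of a path from $u$ to $u^*$. Then $u\nu^{k/2}$ is self-dual. We lift $u$ to $\rho\nu^{-k/2}$, where $\rho$ is the self-dual lift of $u\nu^{k/2}$. In this way all the vertices are lifted compatibly with the arrows and with $*$.

This lifts the segments, and gives two $*$-stable multisets which satisfy Definition \ref{def regular}. It remains to see that they are parameters. In any lift of $\ov\phi$, the segments above a given bad segment are either its self-dual lift or are paired by $*$. So its multiplicity in $\ov\phi$ is even. In the even quadratic case, the determinant is a quadratic character, which is determined by its reduction because $\ell$ is odd.

For the last assertion, if $\delta\equiv\delta^*$ in a regular parameter, then the first letters of $\delta$ and $\delta^*$ are congruent, hence isomorphic.
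\end{proof}

In particular, under \eqref{bound}, every pair of discrete $\ell$-adic parameters is regular: it coincides with the regular lift of its own reduction.

We now pass to the connected groups. As usual, two representations of an even special orthogonal group are identified if they are conjugate under the orthogonal group.

\begin{lemma}\label{lem connected}
The irreducibility and injectivity statements of Theorem \ref{thm packets}, the equality of dimensions in Corollary \ref{cor lift} and the vanishing of Ext groups there hold for the groups $G^\circ(V)$ and $G^\circ(W)$, with $S$ replaced by $S^\circ=S\cap G^\circ(V)$.
\end{lemma}

\begin{proof}
Only the quadratic case needs an argument. For a space of odd dimension, the orthogonal group is the product of the special orthogonal group and $\{\pm1\}$.

Let $\pi^\circ$ be a member of the packet of $\phi$ for a nonzero space of even dimension, and let $\hat\pi$ be its induction to the orthogonal group. Either $\hat\pi\in\Pi_\phi$, or $\hat\pi=\pi\oplus(\pi\otimes\det)$ is the sum of two distinct members of $\Pi_\phi$. Since $\ell$ is odd, Theorem \ref{thm packets} and Clifford theory show that $r_\ell(\pi^\circ)$ is irreducible and determines $\pi^\circ$. They also show that its induction is the direct sum of the reductions of the summands of $\hat\pi$.

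If $W=0$ then $S=S^\circ$. Otherwise $S^\circ$ has index two in $S$. By Shapiro's lemma, the $S^\circ$-homology of a pair is then the $S$-homology of the pair obtained by inducing the even dimensional member and extending the other. So Corollary \ref{cor lift} applies.
\end{proof}

For $\ov\phi$ generic, we define the \emph{Vogan packet} of $\ov\phi$ to be the set of reductions of the members of the Vogan packet of a regular lift $\phi$, with the same labels. This does not depend on the lift. Indeed, write $\phi=\phi_t+\sum(\delta_i+\delta_i^*)$, where $\phi_t$ is the sum of the self-dual segments. By Proposition \ref{prop lift}, $\phi_t$ depends only on $\ov\phi$, and the two parameters have the same component group. By (P-1) and (P-2), the members of the packet of $\phi$ are the representations $\delta_1\times\dots\times\delta_k\rtimes\pi_t$, each labelled like $\pi_t\in\Pi_{\phi_t}$. Their reductions depend only on $\pi_t$ and on the $\ov\delta_i$.

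\subsection{The main theorem}\label{sec main}

We recall the theorem in characteristic zero (\cite{Wal2,MW} in the quadratic case, \cite{BP,GI2} in the Hermitian case). Let $(\phi,\phi')$ be generic. The dimensions of the spaces $\Hom_{S^\circ}(\pi\otimes\tau,\xi)$, as $\pi\otimes\tau$ runs over the members of the Vogan packet on the relevant pure inner forms, add up to $1$. The distinguished member is labelled by the character $\chi_{\phi,\phi'}$ of the component group which is defined by root numbers in \cite[\S\S6, 17]{GGP}. This character takes the values $\pm1$, so it is determined by its reduction modulo $\ell$.

\begin{theorem}\label{thm GGP}
Assume \eqref{bound}, and let $(\ov\phi,\ov\phi{}')$ be a pair of generic $\ell$-modular parameters for $(V,W)$. Its Vogan packet consists of distinct irreducible representations, indexed by the characters of the component group. As $\ov\pi\otimes\ov\tau$ runs over its members on the relevant pure inner forms,
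\[\sum\dim\Hom_{S^\circ}(\ov\pi\otimes\ov\tau,\xi)=1,\]
and $\Ext^i_{S^\circ}(\ov\pi\otimes\ov\tau,\xi)=0$ for all $i\geqslant1$. The distinguished member is labelled by $\chi_{\phi,\phi'}$, for any regular pair $(\phi,\phi')$ lifting $(\ov\phi,\ov\phi{}')$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop lift} there is a regular pair $(\phi,\phi')$ lifting $(\ov\phi,\ov\phi{}')$, and both of its parameters are generic. By Lemma \ref{lem connected}, reduction modulo $\ell$ is a bijection from its Vogan packet onto that of $(\ov\phi,\ov\phi{}')$, and the reductions are irreducible. By the same lemma, reduction preserves each multiplicity, and the higher Ext groups vanish. The theorem in characteristic zero gives the rest.
\end{proof}

\subsection{Comparison with relatively banal distinction}\label{sec comparison}

In \cite{KM2}, a distinguished cuspidal representation is relatively banal exactly when its Asai $L$-factor keeps its pole modulo $\ell$, and it then has a distinguished lift. Regularity of a pair plays the corresponding role here. It says that the Rankin--Selberg factors of the letters of $\phi$ and $\phi'$ acquire no new pole at $s=\frac12$, and by Corollary \ref{cor lift} it makes distinction lift.

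Theorem \ref{thm GGP} fails without a hypothesis on $\ell$, as the following example from \cite{SV} shows. Let $G^\circ(V)=\mathrm{PGL}_2(F)$, let $G^\circ(W)=F^\times$ be its diagonal torus, and let $\ell$ be an odd divisor of $q-1$. Then $C^\infty(\mathbb P^1(F),\Fl)$ is the direct sum of the trivial representation and the reduction of the Steinberg representation. Evaluation at $0$ and evaluation at $\infty$ are invariant under the torus. So is the sum over $k\in\mathbb Z$ of the integrals over the sets of elements of valuation $k$ in $F^\times$. This sum is finite, because these sets have volume $0$ in $\Fl$. The three forms are linearly independent. The Steinberg representation therefore has multiplicity at least $2$ modulo $\ell$, although its multiplicity in characteristic zero is $1$.

\end{document}
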